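\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\hfill$\Box$\bigskip}
\newcommand{\E}{\mathbb{E}}
\newcommand{\step}[1]{\medskip\noindent\emph{#1}\ }

\begin{document}

\title{Tur\'an's theorem inverted: the optimal exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Write $K_r^+(s_1,\ldots,s_r)$ for the graph obtained from the complete $r$-partite graph with parts of size $s_1,\ldots,s_r$ by joining two vertices of the first part. Let $t_r(n)$ be the size of the $r$-partite Tur\'an graph of order $n$, and put $\gamma_r=(r-1)\ln\frac{r}{r-1}<1$. We show that, for an absolute constant $c_0>0$ and all $r\ge2$:

(A) If $0<c\le c_0/\ln r$, then every graph of order $n$ with more than $t_r(n)$ edges contains a $K_r^+(\lfloor c\ln n\rfloor,\ldots,\lfloor c\ln n\rfloor,t)$ with $t\ge n^{1-\gamma_rc-o(1)}$.

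(B) The exponent $1-\gamma_rc$ is best possible, and so is the range of $c$, up to the value of $c_0$.

Nikiforov had obtained the exponent $1-\sqrt c$ for $c\le r^{-(r+7)(r+1)}$. A stability version of (A) is proved as well.
\end{abstract}

\section{Introduction}

A graph of order $n$ with more than $t_r(n)$ edges contains much more than the $K_{r+1}$ promised by Tur\'an's theorem. Erd\H{o}s \cite{Erd63} found in it a $K_2^+(\lfloor c\ln n\rfloor,\lceil n^{1-\varepsilon}\rceil)$ when $r=2$, and Erd\H{o}s and Simonovits \cite{ErSi73} found a $K_r^+(s,\ldots,s)$ for all fixed $r,s$ and large $n$. This leads to the following question.\medskip

\emph{For which $s$ and $t$ do $t_r(n)+1$ edges force a $K_r^+(s,\ldots,s,t)$?}\medskip

The best answer known to us is due to Nikiforov \cite{Nik10}:\medskip

\emph{If $2/\ln n\le c\le r^{-(r+7)(r+1)}$, one can take $s=\lfloor c\ln n\rfloor$ and $t=\lceil n^{1-\sqrt c}\rceil$.}\medskip

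Closely related are the quantitative Erd\H{o}s--Stone theorems of Bollob\'as and Erd\H{o}s \cite{BoEr73}, Chv\'atal and Szemer\'edi \cite{ChSz81}, Bollob\'as and Kohayakawa \cite{BoKo94}, and Ishigami \cite{Ish02}. Applied with $r-1$ in place of $r$, they give large complete $r$-partite subgraphs, but not the added edge. In those that allow one part of polynomial size, small parts of size $c\ln n$ cost an amount of order $c\ln r$ in the exponent of the large part.

We show that the correct value of $t$ is essentially the one given by a random graph. Throughout,
\[
\lambda_r=(1-1/r)^{r-1}\in(1/e,1/2],\qquad \gamma_r=-\ln\lambda_r,\qquad C=10^{19}.
\]

\begin{theorem}\label{main}
Let $r\ge2$, $0<\varepsilon<1/3$, $s\ge s_0(r,\varepsilon)$ and $n\ge r^{Cs}$. Every graph of order $n$ with more than $t_r(n)$ edges contains a
\[
K_r^+\bigl(s,\ldots,s,\lceil(\lambda_r-\varepsilon)^sn\rceil\bigr).
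\]
\end{theorem}

Setting $s=\lfloor c\ln n\rfloor$, we obtain the following form.

\begin{theorem}\label{simple}
Let $r\ge2$, $0<c\le1/(C\ln r)$ and $\varepsilon>0$. Every graph of sufficiently large order $n$ with more than $t_r(n)$ edges contains a
\[
K_r^+\bigl(\lfloor c\ln n\rfloor,\ldots,\lfloor c\ln n\rfloor,\lceil n^{1-\gamma_rc-\varepsilon}\rceil\bigr).
\]
In particular, the last part can be given size $\lceil n^{1-c}\rceil$.
\end{theorem}

Both the exponent and the order of the range are optimal, even without the added edge.

\begin{theorem}\label{sharp}
Let $r\ge2$ and let $n$ be sufficiently large. There are graphs $G_1,G_2$ of order $n$, each with more than $t_r(n)$ edges, such that:

(i) $G_1$ contains no $K_r(s,\ldots,s,\lceil3\lambda_r^sn\rceil)$ with $1\le s\le\frac12\ln n$;

(ii) $G_2$ contains no $K_r(s,\ldots,s)$ with $s=2\lceil2\ln n/\ln r\rceil$.
\end{theorem}

The stability theorem of \cite{Nik10} improves in the same way.

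\begin{theorem}\label{stab}
Let $r\ge2$, $0<\varepsilon<1/3$, $0<\alpha<\alpha_0(r,\varepsilon)$, $s\ge s_0(r,\varepsilon,\alpha)$ and $n\ge2r^{Cs}$. A graph of order $n$ with at least $(1-1/r-\alpha)n^2/2$ edges contains one of the following:

(i) a $K_r^+(s,\ldots,s,\lceil(\lambda_r-\varepsilon)^sn\rceil)$;

(ii) an induced $r$-partite subgraph with at least $(1-\sqrt{2\alpha})n$ vertices and minimum degree greater than $(1-1/r-2\sqrt{2\alpha})n$.
\end{theorem}

\subsubsection*{Remarks}

\begin{itemize}
\item[-] The largest $s$ for which $t_r(n)+1$ edges force a $K_r^+(s,\ldots,s)$ is thus of order $\ln n/\ln r$ for large $n$, with absolute implied constants. For large $r$, random graphs contain a $K_r(s,\ldots,s)$ with $s$ of order $\ln n$, so they do not account for this limit.

\item[-] We have not optimized $C$. For $r=2$ the proof of Theorem \ref{main} works with $C=2$. With this observation, our range of $c$ contains that of \cite{Nik10} for every $r$.

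\item[-] Theorem \ref{main} covers every $s\to\infty$ in its range, however slowly $s$ grows. In contrast to \cite{Nik10}, our proof uses the regularity lemma and compactness, and gives no explicit $s_0$.
\end{itemize}

The proofs rest on two further statements. They concern sequences of graphs indexed by $s\to\infty$, with $r$ and $\ell$ fixed, and \emph{regular} means $o(1)$-regular. The first is an embedding theorem that loses nothing in the exponent.

\begin{theorem}\label{embed}
Let $V_0,\ldots,V_\ell$ be disjoint sets of at least $(\ell+1)^{Cs/10}$ vertices. Suppose that each pair $(V_i,V_j)$ is regular, with density tending to $p_{ij}\ge1/2$, and that $\sum_{j\ne i}(1-p_{ij})\le13$ for every $i$. Then there are $s$-sets $S_i\subset V_i$, $1\le i\le\ell$, completely joined to one another, whose union has at least
\[
e^{-o(s)}(p_{01}\cdots p_{0\ell})^s|V_0|
\]
common neighbors in $V_0$.
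\end{theorem}

\begin{theorem}\label{mindeg}
Let $r\ge2$, and let $G$ have order $n\ge r^{Cs/2}$ and minimum degree at least $(1-1/r-o(1))n$. If $G$ is not $r$-partite, it contains a $K_r^+(s,\ldots,s,t)$ with $t\ge e^{-o(s)}\lambda_r^sn$.
\end{theorem}

To prove Theorem \ref{embed} we add one vertex at a time while maximizing a potential. This idea is taken from Fox, Wigderson and Zhou \cite{FWZ26}, and is related to the book algorithm of \cite{CGMS23}. The difficulty is that vertices in different parts may have negatively correlated neighborhoods in $V_0$. We outweigh this by choosing positively correlated vertices within each part. Positivity of the moments of inner products was used for a similar purpose in \cite{Bal24}. Our tool is Lemma \ref{moments}, a relative of Welch's inequality \cite{Wel74}.

Section \ref{prel} collects notation and auxiliary results, and Section \ref{pf} contains the proofs of the theorems.

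\section{Preliminary results}\label{prel}

We write:\smallskip

- $K_r(s_1,\ldots,s_r)$ for the complete $r$-partite graph with the given part sizes;

- $\Gamma(v)$ for the neighborhood of $v$, and $1_{vz}$ for the indicator of adjacency;

- $d(X,Y)$ for the edge density between $X$ and $Y$, and $d(v,Y)$ for $d(\{v\},Y)$;

- $\E_X$ for the average over $X$, and $\|\cdot\|_k$ for the $L^k$ norm under the uniform probability measure;

- $H(x)=-x\ln x-(1-x)\ln(1-x)$, so that $H(x)\le x\ln(e/x)$.\medskip

\emph{Almost all} means all but a proportion $o(1)$. We pass to subsequences freely. This is legitimate because a bound with a factor $e^{-o(s)}$ follows once we obtain the factor $e^{-\varepsilon s}$, for each fixed $\varepsilon>0$, along a subsequence of any given sequence.

A \emph{Gram kernel} is a function $\kappa(x,y)=\langle f_x,f_y\rangle$, where the $f_x$ are real vectors. Products of Gram kernels are Gram kernels. Moreover, $\E_{X\times X}\kappa\ge0$ and $(\E_{X\times Y}\kappa)^2\le\E_{X\times X}\kappa\cdot\E_{Y\times Y}\kappa$.

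\begin{fact}[Szemer\'edi; see \cite{KoSi96}]\label{reg}
Let finitely many disjoint sets $A_i$ have sizes tending to infinity, and color the pairs of their elements with a fixed number of colors. After deleting $o(|A_i|)$ elements, each $A_i$ can be split into equal clusters so that, for all $i,j$, almost all pairs of clusters $P\subset A_i$, $Q\subset A_j$ are regular in every color. The number of clusters can be made to tend to infinity as slowly as desired.\hfill$\square$
\end{fact}

We also use the standard properties of regular pairs: almost all degrees are typical, large subpairs are regular, and the counting lemma holds.

\begin{fact}[a case of \cite{ChSz81}]\label{CS}
Let $r\ge2$. Every graph of sufficiently large order $n$ with at least $(1-\frac1{r-1}+\frac1{r^2})n^2/2$ edges contains a $K_r(m,\ldots,m)$ with $m\ge\ln n/(2000\ln r)$.\hfill$\square$
\end{fact}

\begin{fact}[\cite{AES74}]\label{AES}
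A nonbipartite graph of order $n$ with minimum degree greater than $2n/5$ contains a triangle.\hfill$\square$
\end{fact}

\begin{lemma}\label{product}
If $0\le a_1\le\cdots\le a_r$ and $\sum a_i\le1$, then $\prod_{i<r}(1-a_i)\ge\lambda_r$.
\end{lemma}

\begin{proof}
Put $b=a_{r-1}$. The claim is clear if $b\le1/r$. Otherwise use $\sum_{i<r}a_i\le1-b$ and the inequality $1-a\ge(1-b)^{a/b}$ for $0\le a\le b$. The product is then at least $(1-b)^{(1-b)/b}$, which increases with $b$ and equals $\lambda_r$ at $b=1/r$.
\end{proof}

\begin{lemma}\label{moments}
Let $\kappa$ be a Gram kernel on the union of finitely many disjoint sets $A_i$ whose sizes tend to infinity. Suppose that for all $i,j$:

(a) $\E_{A_i\times A_j}|\kappa|^d=O(1)$ for each fixed $d$;

(b) $\E_{X\times Y}\kappa=o(1)$ whenever $X\subset A_i$ and $Y\subset A_j$ have relative sizes bounded away from zero.

\noindent Fix even $k,m\ge2$, and set $N=km$ and $\theta=\max_i\|\kappa\|_{L^N(A_i\times A_i)}$. Then, for all $i,j$,
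\[
\Bigl(\E_{v\in A_i}\|\kappa(v,\cdot)\|_{L^k(A_j)}^N\Bigr)^{1/N}\le\frac{6\theta}{\sqrt m}+o(1).
\]
\end{lemma}

\begin{proof}
Round $\kappa$ to finitely many values, regard these as colors, and apply Fact \ref{reg}. By (a), we may let the rounding error tend slowly to zero in each $L^d$. Let $P\subset A_i$ and $Q\subset A_j$ be independent random clusters, and write $f\approx g$ if $f-g\to0$ in probability. By (a), all functions of $(P,Q)$ below have bounded moments, so $f\approx g$ implies $\E f=\E g+o(1)$.

Let $c_d(P,Q)$ be the $d$th cumulant of $\kappa$ on $P\times Q$. If the number of clusters grows slowly enough, (b) gives $c_1\approx0$. For $2\le d\le N$, let $\omega$ be a primitive $d$th root of unity. Following Good's formula for cumulants \cite{Goo75}, put
\[
\tilde c_d(P,Q)=d^{-2}\,\E\Bigl(\sum_{a,b=1}^d\omega^{a-b}\kappa(x_a,y_b)\Bigr)^d,
\]
where the $x_a\in P$ and $y_b\in Q$ are independent and uniform. This is a Gram kernel on the clusters, with vectors $d^{-1}\E(\sum_a\omega^af_{x_a})^{\otimes d}$, which are real by the symmetry $a\mapsto-a$.

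By the counting lemma, the joint moments of the variables $\kappa(x_a,y_b)$ are, up to $\approx$, those of independent variables. For independent variables, the $e$th cumulant of the sum above is $c_e|\sum_a\omega^{ea}|^2$. It vanishes for $1\le e<d$ and equals $d^2c_d$ for $e=d$. Hence $\tilde c_d\approx c_d$.

For a sequence $\nu=(n_2,n_3,\ldots)$ of nonnegative integers put
\[
|\nu|=\sum_d dn_d,\qquad \tilde c_\nu=\prod_d\tilde c_d^{\,n_d},\qquad B_\nu=\frac{|\nu|!}{\prod_d d!^{\,n_d}\,n_d!}.
\]
The moment--cumulant formula gives $\E_{P\times Q}\kappa^e\approx\sum_{|\nu|=e}B_\nu\tilde c_\nu$ for $e\le N$. Each $\tilde c_\nu$ is a Gram kernel, so all terms have nonnegative mean when $i=j$. Thus $B_\nu\E\tilde c_\nu\le\theta^N+o(1)$ whenever $|\nu|=N$ and $i=j$. By Cauchy--Schwarz, the same bound holds for $i\ne j$.

There are at most $2^k$ sequences with $|\nu|=k$. Jensen's inequality and the typicality of degrees in regular pairs now give
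\begin{align*}
\E_v(\E_{A_j}\kappa(v,\cdot)^k)^m&\le\E_{P,Q}(\E_{P\times Q}\kappa^k)^m+o(1)\\
&\le2^N\max_{|\nu|=k}B_\nu^m\,\E\tilde c_{m\nu}+o(1)
\le2^N\theta^N\max_{|\nu|=k}\frac{B_\nu^m}{B_{m\nu}}+o(1).
\end{align*}
Finally, $\sum n_d\le k/2$, and so
\[
\frac{B_{m\nu}}{B_\nu^m}=\frac{(km)!}{k!^m}\prod_d\frac{n_d!^m}{(mn_d)!}\ge(m/e)^Nm^{-N/2}.
\]
The lemma follows because $2e<6$.
\end{proof}

\section{Proofs}\label{pf}

\begin{proof}[Proof of Theorem \ref{embed}]
Fix $0<\varepsilon<1/(6\ell)$. We find sets $S_i$ of size $(1-o(1))s$ with at least $e^{-(\varepsilon+o(1))s}(\prod_ip_{0i})^s|V_0|$ common neighbors, using only $|V_i|\ge(\ell+1)^{Cs/20}$. The theorem follows on applying this with $\lceil(1+\varepsilon)s\rceil$ in place of $s$.

Set $k=2\lceil\ln(\ell+1)\rceil$, $m=4\cdot10^6$, $N=km$ and $\mu=3^{-21}$. For distinct $i,j\in\{1,\ldots,\ell\}$ put
\[
q_{ij}=1-p_{ij}+\frac1{6\ell},\qquad b_{ij}=\frac2\mu\Bigl(q_{ij}\ln\ell+\frac1\ell\Bigr),\qquad b_{ii}=\frac{2(N+2)}\mu .
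\]
Then $q_{ij}\le2/3$, $\sum_{j\ne i}q_{ij}\le14$, and $\sum_jb_{ij}\le4\cdot10^{17}\ln(\ell+1)$.

\step{Step 1. An optimal limit configuration.}
Let $I\subset\{1,\ldots,\ell\}$ and $I_0=I\cup\{0\}$. A \emph{configuration} consists of sets $S_i\subset V_i$ with $|S_i|\le s$, for $1\le i\le\ell$, and nonempty sets $A_i\subset V_i\setminus S_i$, for $i\in I_0$ (where $S_0=\emptyset$). Each $S_i$ must be completely joined to all $S_j$ and $A_j$ with $j\ne i$. The parameters of a configuration are
\[
\sigma_i=|S_i|/s,\qquad h_i=s^{-1}\ln(|V_i|/|A_i|),\qquad d_{ij}=d(A_i,A_j).
\]
Consider sequences of configurations, defined along subsequences of $s$, in which all pairs $(A_i,A_j)$ are regular and $\sigma_i\to1$ for $i\notin I$. Let $\mathcal P_I$ be the set of finite limits of their parameter vectors. It is closed, by diagonalization.

With $T=2\varepsilon^{-1}\ln(\ell+1)$, define
\begin{align*}
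\Phi&=h_0+\sum_{i=1}^\ell\ln p_{0i}-\sum_{i\in I}(1-\sigma_i)\ln d_{0i},\\
\Psi&=e^{T\Phi}+\sum_{i\in I}e^{T(h_i-\sum_jb_{ij}\sigma_j)}+\sum_{\{i,j\}\subset I}e^{T(p_{ij}-d_{ij})},
\end{align*}
where $0\cdot\ln0=0$. The function $\Psi$ is lower semicontinuous and has bounded sublevel sets, so it attains a minimum over all $I$ and all points of $\mathcal P_I$.

The configuration with $S_i=\emptyset$ and $A_i=V_i$ shows that this minimum is at most $(\ell+1)^2$. Hence, at a minimum point,
\begin{equation}\label{bounds}
\Phi\le\varepsilon,\qquad h_i\le\sum_jb_{ij}+\varepsilon,\qquad d_{ij}\ge p_{ij}-\varepsilon\qquad(i,j\in I).
\end{equation}
In particular $h_0\le27$, and all the sets $A_i$ eventually have at least $e^{2s}$ vertices.

If $I=\emptyset$, then $\Phi\le\varepsilon$ is the required conclusion. Suppose from now on that $I\ne\emptyset$; we derive a contradiction. For $i\in I$ we have $\sigma_i<1$, since otherwise removing $i$ from $I$ would decrease $\Psi$. Therefore $d_{0i}>0$, and $\Psi$ is smooth near the minimum point and strictly decreasing in every $d_{ij}$.

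Write $d_{ij}^*$ for the densities at this point. The differential of $\Psi$ there is
\[
L=\sum_{i\in I_0}w_i\Delta h_i-\sum_{\{i,j\}\subset I_0}a_{ij}\Delta d_{ij}-\sum_{i\in I}R_i\Delta\sigma_i,
\]
where all $w_i$ and $a_{ij}$ are positive and
\begin{equation}\label{reward}
R_i=\sum_{j\in I}w_jb_{ij}-w_0\ln d_{0i}^*.
\end{equation}
Implied constants below may depend on $\ell$, $\varepsilon$ and the minimum point.

Fix a sequence of configurations, with sets $A_i^*$, that realizes the minimum. After deleting $o(|A_i^*|)$ vertices from each set, we may assume that
\begin{equation}\label{degrees}
d(x,A_j^*)=d_{ij}^*+o(1)\quad\text{for every }x\in A_i^*\text{ and }j\ne i.
\end{equation}
An \emph{extension} is a configuration obtained from this one by shrinking the sets $A_i$ and enlarging the sets $S_i$ with $i\in I$. Its \emph{distance} is $\sum\Delta h_i+\sum\Delta\sigma_i$. Here and in $L$, differences are taken from the fixed configuration.

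\step{Step 2. There are no dense spots.}
Let $D(\tau)$ be the supremum of the subsequential limits of $d(X,Y)-d_{ij}^*$, over all $i\ne j$ and all $X\subset A_i^*$, $Y\subset A_j^*$ with
\[
|X||Y|\ge e^{-(\tau+o(1))s}|A_i^*||A_j^*|.
\]
By diagonalization, the supremum is attained and $D(\tau)\to D(0)$ as $\tau\to0$. We claim that $D(0)=0$.

First, if $X\subset A_i^*$ has relative size $e^{-o(s)}$, then $(X,A_j^*)$ is regular for each $j\ne i$. Suppose not. By (\ref{degrees}), and passing to a complement in $A_j^*$ if necessary, we find $X'\subset X$ and $Y\subset A_j^*$ of relative size $\Omega(1)$ with $d(X',Y)\ge d_{ij}^*+\Omega(1)$. Apply Fact \ref{reg} to $X'$, $Y$ and the remaining sets $A_g^*$. Use so few clusters that all pairs of clusters from two different sets other than $X'$ stay regular, with unchanged limit densities.

Choose a cluster $X''\subset X'$ that is regular with almost all clusters of each other set and has $d(X'',Y)\ge d_{ij}^*+\Omega(1)$. In each other set choose a cluster that is regular with $X''$ and whose density to $X''$ is at least the average minus $o(1)$. By (\ref{degrees}), we obtain a point of $\mathcal P_I$ with the same $h$ and $\sigma$, no smaller density, and one larger density. This contradicts minimality.

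Now if $D(0)>0$, Fact \ref{reg} yields a regular pair $X\subset A_i^*$, $Y\subset A_j^*$ of relative sizes $e^{-o(s)}$ and density $d_{ij}^*+\Omega(1)$. Replace $A_i^*,A_j^*$ by $X,Y$. By what we have just proved and by (\ref{degrees}), this again gives a point of $\mathcal P_I$ with smaller $\Psi$. So $D(0)=0$.

\step{Step 3. Linearization.}
Consider extensions whose distance tends to a small $\tau$, and suppose that $L\to L^*\le0$. Apply Fact \ref{reg} and replace each $A_i$ by a random cluster. Almost all choices are pairwise regular, each $h_i$ changes by $o(1)$, and the densities are preserved on average up to $o(1)$. So some point of $\mathcal P_I$ at distance $\tau$ has $L\le L^*$.

At this point each $\Delta d_{ij}\le D(\tau)$. As $L\le0$, it follows that each $|\Delta d_{ij}|=O(\tau+D(\tau))$. Minimality and Taylor's formula give
\[
L^*\ge-O\bigl((\tau+D(\tau))^2\bigr).
\]
Apply this to the extension that replaces $A_i^*,A_j^*$ by a pair attaining $D(\tau)$. By (\ref{degrees}) the other limit densities are unchanged, so $a_{ij}D(\tau)\le O(\tau)+O((\tau+D(\tau))^2)$. Since $D(\tau)\to0$, we get $D(\tau)=O(\tau)$. Consequently, extensions whose distance tends to a small $\tau$ satisfy
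\begin{equation}\label{quadratic}
\liminf L\ge-O(\tau^2).
\end{equation}

Choose $0<\eta\le\min_{i\in I_0}w_i$ with $\eta(1-\ln d_{0i}^*)\le w_i/2$ for all $i\in I$, and put $u_i=w_i+\eta$. Fix a small $\tau_0>0$. For each $s$, among the extensions at distance at most $\tau_0$, choose one maximizing
\[
F=\sum_{i\in I_0}u_i\ln|A_i|+s\sum_{\{i,j\}\subset I_0}a_{ij}d(A_i,A_j)+\sum_{i\in I}(R_i-\eta)|S_i|.
\]
Up to an additive constant, $F=-s(L+\eta\cdot\text{distance})$. So the maximizer has $L+\eta\cdot\text{distance}\le0$. By (\ref{quadratic}), its distance tends to zero if $\tau_0$ is small enough.

From now on $A_i,S_i$ are the sets of the maximizer. Since $D(0)=0$ and $L\le0$, we have $d(A_i,A_j)\to d_{ij}^*$, and all these pairs are regular. Furthermore, $F$ cannot be increased by passing to subsets whose relative sizes have product at least $e^{-\tau_0s/2}$, even if we also add a vertex to some $S_i$ with $i\in I$.

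\step{Step 4. The correlation kernel.}
For $i\in I_0$ and $x\in A_i$ put
\[
\phi_i(x)=s\sum_{j\ne i}a_{ij}\bigl(d(x,A_j)-d(A_i,A_j)\bigr),
\]
so that $\E\phi_i=0$. Replacing $A_i$ by a subset $X$ of relative size $\xi$ changes $F$ by $u_i\ln\xi+\E_X\phi_i$. Deleting a single vertex shows that $\phi_i\ge-u_i$. Also $\E_X\phi_i=O(\ln(e/\xi))$: this follows from maximality if $\xi\ge e^{-\tau_0s/2}$, and is trivial otherwise. So $\phi_i$ has an exponential tail, and $\|\phi_i\|_2=O(1)$.

For $i\in I$, $x\in A_i$ and $z\in A_0$ put
\[
M_i(x,z)=1_{xz}-d(x,A_0)-d(z,A_i)+d(A_i,A_0).
\]
The row and column sums of $M_i$ vanish, and $|M_i|\le2$. Passing to $X\subset A_i$ and $Y\subset A_0$, of relative sizes $\xi$ and $\zeta$, changes $F$ by
\[
u_i\ln\xi+u_0\ln\zeta+\E_X\phi_i+\E_Y\phi_0+sa_{0i}\E_{X\times Y}M_i.
\]
The lower bounds on $\phi_i$ and $\phi_0$ therefore give
\begin{equation}\label{disc}
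s\,\E_{X\times Y}M_i\le O\bigl(\ln(e/(\xi\zeta))\bigr),
\end{equation}
which is again trivial if $\xi\zeta<e^{-\tau_0s/2}$.

Write $(M_ig)(x)=\E_zM_i(x,z)g(z)$. Applying (\ref{disc}) to $Y$ and to its complement shows that $sM_i1_Y$ has exponential tails on both sides, uniformly in $Y$. Taking for $X$ the set where this function of mean zero is positive gives $\|sM_i1_Y\|_1=O(\zeta\ln(e/\zeta))$. Decomposing into level sets, we obtain, for all $g$ with $|g|\le2$ and each fixed $d$,
\begin{equation}\label{operator}
\|sM_ig\|_d=O(1),\qquad\text{and}\qquad\|sM_ig\|_1=o(1)\ \text{ if }\|g\|_1=o(1).
\end{equation}
The same holds for the transpose $M_i^{\top}$.

For $i,j\in I$, $x\in A_i$ and $y\in A_j$, define the Gram kernel
\[
\kappa(x,y)=s\,a_{0i}a_{0j}\,\E_zM_i(x,z)M_j(y,z).
\]
Each row $\kappa(x,\cdot)$ has mean zero on every $A_j$. By (\ref{operator}), its moments are bounded uniformly in $x$. For $X\subset A_i$ and $X'\subset A_j$ we also have
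\[
|\E\,\kappa(x,y)1_X(x)1_{X'}(y)|\le s\,a_{0i}a_{0j}\|M_i^{\top}1_X\|_2\|M_j^{\top}1_{X'}\|_2=O(1/s).
\]
Thus Lemma \ref{moments} applies. Let $\theta$ be as in that lemma, and fix $i\in I$ with $\|\kappa\|_{L^N(A_i\times A_i)}=\theta$.

\step{Step 5. Adding a vertex.}
For $v\in A_i$ and $j\in I\setminus\{i\}$ put
\[
Y=\Gamma(v)\cap A_0,\quad X_j=\Gamma(v)\cap A_j,\quad\rho_0=d(v,A_0),\quad\rho_j=d(v,A_j).
\]
Call $v$ \emph{good} if $\rho_0=d_{0i}^*+o(1)$, $\E_Y\phi_0=o(1)$, and $\rho_j\ge1-q_{ij}$ for all these $j$. Almost all $v$ are good, by regularity, (\ref{bounds}), and the facts that $\E\phi_0=0$ and $\|\phi_0\|_2=O(1)$. For good $v$,
\[
\prod_{j\in I\setminus\{i\}}\rho_j\ge\prod_j3^{-3q_{ij}/2}\ge\mu,\qquad H(\rho_j)\le q_{ij}\ln\ell+1/\ell.
\]
The second inequality uses $x\ln(e/x)\le x\ln\ell+1/\ell$.

Let $v$ be good, and let $X_i\subset A_i$ have relative size $\xi$ bounded away from zero. We estimate the change in $F$ in two stages.

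First replace each $A_j$, $j\in I$, by $X_j$. Partition $\prod_{j\in I}A_j$ into boxes as follows. One box has $i$th side $A_i\setminus X_i$ and all other sides full. The remaining boxes have $i$th side $X_i$ and $j$th side $X_j$ or $A_j\setminus X_j$ for each $j\ne i$. If boxes are weighted by their relative sizes, all densities are preserved on average, so the mean change in $F$ is
\[
-u_iH(\xi)-\xi\sum_{j\in I\setminus\{i\}}u_jH(\rho_j).
\]
No box of weight at least $e^{-\tau_0s/2}$ increases $F$, and the other boxes contribute at most $o(1)$. The box $\prod X_j$ has weight at least $\xi\mu$, so it changes $F$ by at least
\begin{equation}\label{first}
-\frac1\mu\Bigl(u_i\ln(e/\xi)+\sum_{j\in I\setminus\{i\}}u_jH(\rho_j)\Bigr)-o(1).
\end{equation}

Next replace $A_0$ by $Y$ and add $v$ to $S_i$. If $v\in X_i$, remove it from $X_i$, which changes $F$ by $o(1)$. We obtain a configuration, and the further change in $F$ is
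\begin{equation}\label{second}
R_i-\eta+u_0\ln\rho_0+\E_Y\phi_0+\sum_{j\in I}sa_{0j}\E_{X_j\times Y}M_j+o(1).
\end{equation}
We have $1_Y=M_i(v,\cdot)+\rho_0+g$, where $g(z)=d(z,A_i)-d(A_i,A_0)$ satisfies $\|g\|_1=o(1)$. So (\ref{operator}) gives
\[
sa_{0j}\E_{X_j\times Y}M_j=\frac{\E_{X_j}\kappa(v,\cdot)}{a_{0i}d_{0i}^*}+o(1).
\]
By (\ref{reward}), the choice of $\eta$, and $u_j\le2w_j$, we also have
\[
R_i-\eta+u_0\ln d_{0i}^*\ge\frac1\mu\Bigl(u_i(N+2)+\sum_{j\in I\setminus\{i\}}u_jH(\rho_j)\Bigr)-\frac{w_i}2 .
\]
The sum of (\ref{first}) and (\ref{second}) is at most zero, by maximality. With $\beta=a_{0i}d_{0i}^*u_i/\mu>0$, it follows that for large $s$
\[
\sum_{j\in I}\E_{X_j}\kappa(v,\cdot)\le-\beta(N+\ln\xi).
\]

For every $v\in A_i$ define
\[
\Lambda(v)=3\sum_{j\in I\setminus\{i\}}q_{ij}^{1-1/k}\|\kappa(v,\cdot)\|_{L^k(A_j)}.
\]
Recall that $\kappa(v,\cdot)$ has mean zero on $A_j$ and that $\rho_j\ge1/3$. H\"older's inequality on $A_j\setminus X_j$ then shows that $\sum_{j\ne i}|\E_{X_j}\kappa(v,\cdot)|\le\Lambda(v)$. Therefore, for good $v$ and all $X_i$ as above,
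\begin{equation}\label{key}
\E_{X_i}\kappa(v,\cdot)\le\Lambda(v)-\beta(N+\ln\xi).
\end{equation}

\step{Step 6. The contradiction.}
We have $3\sum_jq_{ij}^{1-1/k}\le3\cdot14\,\ell^{1/k}\le70$, so Lemma \ref{moments} gives
\begin{equation}\label{upper}
\|\Lambda\|_N\le0.21\,\theta+o(1).
\end{equation}

Let $v$ be good. Taking $X_i=A_i$ in (\ref{key}) gives $\Lambda(v)\ge\beta N$. Taking $X_i=\{x:\kappa(v,x)\ge t\Lambda(v)\}$ for $t\ge1$ then shows that this set has relative size at most $e^{-N(t-1)}+o(1)$. Write $\kappa_+=\max\{\kappa,0\}$. The higher row moments are uniformly bounded, so, averaging over $A_i$,
\[
\E\,\kappa_+(v,\cdot)^{N+1}\le\Lambda(v)^{N+1}\int_0^\infty(N+1)t^Ne^{-N(t-1)}\,dt+o(1)\le(3\Lambda(v))^{N+1}.
\]
Here we used that the integral is at most $2e^N$. Thus the uniformly bounded function
\[
B(v)=\max\{3\Lambda(v),\ \|\kappa_+(v,\cdot)\|_{L^{N+1}(A_i)},\ \beta N\}
\]
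equals $3\Lambda(v)$ for almost all $v\in A_i$.

On $A_i\times A_i$ put $J(v,x)=\sqrt{B(v)B(x)}$. The function $\kappa^{N+1}/J$ is a Gram kernel, so its mean is nonnegative. As $N+1$ is odd, the AM--GM inequality and symmetry give
\[
\E\frac{|\kappa|^{N+1}}J\le2\,\E\frac{\kappa_+^{N+1}}J\le2\,\E\frac{\kappa_+(v,x)^{N+1}}{B(v)}\le2\,\E B^N.
\]
Since $\kappa^N\le|\kappa|^{N+1}/J+J^N$ pointwise and $\E J^N\le\E B^N$, we obtain $\theta^N\le3\,\E B^N$. Hence $\theta\le4\|\Lambda\|_N+o(1)$. Together with (\ref{upper}), this forces $\|\Lambda\|_N\to0$. But $\Lambda\ge\beta N$ almost everywhere, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mindeg}]
First let $r=2$. By Fact \ref{AES}, $G$ has a triangle, and by inclusion--exclusion one of its edges $uv$ has at least $(1/6-o(1))n$ common neighbors. A random set of $s-2$ vertices other than $u,v$ lies in the neighborhood of any given vertex with probability at least $(1/2-o(1))^s$. Averaging gives the result. This case needs only $s=o(n)$.

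Now let $r\ge3$. Suppose that, for some fixed $\varepsilon>0$, $G$ contains no $K_r^+(s,\ldots,s,t)$ with $t\ge e^{-\varepsilon s}\lambda_r^sn$. Put $m=\lceil100e^{20}\rceil s$.

A \emph{host} is a complete $k$-partite subgraph with $r\le k\le2r+1$, whose parts $U_1,\ldots,U_k$ have sizes between $100s$ and $10m$. Given a host, put $a_i(z)=1-d(z,U_i)$ and $a(z)=\sum_ia_i(z)$. The minimum degree condition gives
\begin{equation}\label{mean}
\E_z\,a(z)\le k/r+o(1).
\end{equation}

\step{Step 1. Three properties of hosts.}
For almost all $z$, the following hold for every set $J$ of $r$ indices:\smallskip

(a) $\sum_{i\in J}a_i(z)\ge0.99$;

(b) if $j\in J$ and $a_j(z)<1$, then $\sum_{i\in J\setminus\{j\}}a_i(z)\ge0.4$.\smallskip

\noindent Indeed, if $z$ violates (a) or (b), there is $j\in J$ with $a_j(z)<1$ and
\[
\prod_{i\in J\setminus\{j\}}(1-a_i(z)/0.99)\ge\lambda_r,
\]
all factors being positive. For (a) this is Lemma \ref{product}, and for (b) the product exceeds $1/2$. If there are $\Omega(n)$ such vertices, then $\Omega(n/s)$ of them share $J$, $j$ and a neighbor $u\in U_j$. A random $s$-subset of $U_i$ lies in $\Gamma(z)$ with probability at least $(1-a_i(z)/0.99)^s$. Averaging yields a $K_{r+1}(1,s,\ldots,s,t)$ with $t=\Omega(\lambda_r^sn/s)$. This graph contains $K_r^+(s,\ldots,s,t)$, a contradiction.

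The third property is:\smallskip

(c) among any $e^{-o(s)}n$ vertices with $a(z)\le3$, some $m$ lie outside the host and have the same neighborhood in it.\smallskip

\noindent Indeed, such a vertex misses at most $30m$ of the at most $30rm$ vertices of the host. There are at most $(er)^{30m}$ possibilities for the missed set, whereas $n\ge r^{Cs/2}$.

\step{Step 2. There is a host with $r+1$ parts of size $m$.}
Fact \ref{CS} provides a host with $r$ parts of size $10m$. If $\Omega(n)$ vertices have $a(z)\le1.1$ and $\max_ia_i(z)\le0.9$, the claim follows from (c).

Suppose otherwise. By (b), almost every $z$ then has $a(z)>1.1$ or $\max_ia_i(z)=1$. In view of (\ref{mean}), almost all vertices lie in disjoint sets $W_1,\ldots,W_r$ outside the host such that each $z\in W_i$ has $a_i(z)=1$, and $a_j(z)=o(1)$ for $j\ne i$. There are no edges between $U_i$ and $W_i$, so $|W_i|\le(1/r+o(1))n$. Hence $|W_i|=(1/r+o(1))n$ for every $i$.

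Suppose that some $W_i$, say $W_1$, contains an edge $uv$. As $r\ge3$, the vertices $u,v$ have $\Omega(n)$ common neighbors in some $W_j$. For each $i\ne j$ choose a random $s$-subset of $U_i$, taking it inside $\Gamma(u)\cap\Gamma(v)$ if $i\ne1$. For some choice, these sets have $e^{-o(s)}n$ common neighbors in $W_j\cap\Gamma(u)\cap\Gamma(v)$. Substitute $u,v$ for two vertices of the subset of $U_1$ if $j\ne1$, and for two vertices of the subset of $U_2$ if $j=1$. This gives a forbidden $K_r^+$.

So every $W_i$ is independent, and each of its vertices is adjacent to all but $o(n)$ vertices outside $W_i$. For any vertex $x$ put $f_i(x)=1-d(x,W_i)$, so that $\sum_if_i(x)\le1+o(1)$. Color $x$ by an index maximizing $f_i(x)$. Since $G$ is not $r$-partite, some edge $uv$ is monochromatic, say of color $1$.

If $f_1(u),f_1(v)\ge2/3$, then $u,v$ have $\Omega(n)$ common neighbors in each $W_j$ with $j\ge2$. If instead, say, $f_1(u)<2/3$, the same holds after we replace $v$ by a neighbor of $u$ in $W_1$. Apply Theorem \ref{embed}, with all $p_{ij}=1$, to $W_1\setminus\{u,v\}$ and the sets $W_j\cap\Gamma(u)\cap\Gamma(v)$, taking one of the latter as $V_0$. Substituting $u,v$ into the part in $W_1$ again gives a forbidden $K_r^+$. This proves the claim.

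\step{Step 3. Moving the host into regular clusters.}
For a host with $r+1\le k\le2r+1$, apply (a) to the $r$ smallest of the numbers $a_i(z)$. For almost all $z$ this gives
\begin{equation}\label{maxdef}
\max_ia_i(z)\le a(z)-0.99(k-1)/r\le a(z)-k/r+0.36.
\end{equation}

Partition $G$ by Fact \ref{reg}, using at most $s$ clusters. Starting with the host of Step 2, we repeatedly add \emph{new} parts. Each new part $U_i$ will lie in its own cluster $Q_i$, which is regular with almost all clusters. Each $u\in U_i$ will satisfy $d(u,Q)=d(Q_i,Q)+o(1)$ for almost all clusters $Q$. Every part carries a \emph{load}, initially zero.

At each stage, almost every unused cluster $Q$ has the following properties. It is regular with almost all clusters and with each $Q_i$. Almost all its vertices satisfy (\ref{maxdef}). Finally, $d(U_i,Q)=d(Q_i,Q)+o(1)$ for each new part $U_i$. By (\ref{mean}), we can choose such a $Q$ for which the numbers $\bar a_i=1-d(U_i,Q)$ satisfy
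\begin{equation}\label{cluster}
\sum_i\bar a_i\le k/r+o(1).
\end{equation}
Averaging (\ref{maxdef}) over $Q$ gives $\bar a_i<1/2$ for all $i$.

By Markov's inequality and (\ref{maxdef}), a positive proportion of the vertices $z\in Q$ have $a(z)\le k/r+0.1$ and $\max_ia_i(z)\le1/2$. Almost all vertices of $Q$ have typical degrees to almost all clusters. By (c), we can choose a new part of $m$ vertices of $Q$ that have all these properties and the same neighborhood in the host. For $z$ in this part, add $a_i(z)+\bar a_i$ to the load of each earlier part $U_i$, and replace $U_i$ by $U_i\cap\Gamma(z)$. Then discard all parts whose load exceeds $10$.

As $1-x\ge e^{-2x}$ for $0\le x\le1/2$, every surviving part has at least $e^{-20}m\ge100s$ vertices. Each stage adds less than $5$ to the total load, because $k/r\le7/3$. So at most $j/2$ parts are discarded in the first $j$ stages. Thus $k$ never falls below $r+1$, and within $2r+2$ stages there are $r+1$ surviving new parts. Stop as soon as this happens; then $k\le2r+1$ at the start of every stage, as required.

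Keep only these new parts, and number their clusters $Q_1,\ldots,Q_{r+1}$. Choose one more cluster $Q_0$ as above, for this host with $k=r+1$. The clusters $Q_0,\ldots,Q_{r+1}$ are pairwise regular, with limit densities $p_{ij}\ge1/2$. For $i\ge1$, the sum $\sum_{j\ne i}(1-p_{ij})$ receives at most $7/3$ from clusters chosen before $Q_i$, at most $10$ from later ones other than $Q_0$, and at most $1/2$ from $Q_0$. So it is less than $13$.

Renumber so that $p_{01}\ge\cdots\ge p_{0,r+1}$. By (\ref{cluster}), $\sum_{i=1}^{r+1}(1-p_{0i})\le(r+1)/r$, and hence $\sum_{i=1}^r(1-p_{0i})\le1$. Lemma \ref{product} now gives $p_{01}\cdots p_{0,r-1}\ge\lambda_r$.

Choose $u\in Q_r$ adjacent to at least a third of each of $Q_0,\ldots,Q_{r-1}$. Apply Theorem \ref{embed} to the sets $V_i=\Gamma(u)\cap Q_i$, with $\ell=r-1$. Together with $u$, we obtain a $K_{r+1}(1,s,\ldots,s,t)$ with $t\ge e^{-o(s)}\lambda_r^sn$, the final contradiction.
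\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
While the current graph has order $k>n/s$, delete a vertex of degree less than $(1-1/r-1/s)k$ if there is one. Since $t_r(k)-t_r(k-1)>(1-1/r)k-1$, each deletion increases the excess of the number of edges over the Tur\'an number by at least $k/s-1>0$.

If the order reached $k_0=\lfloor n/s\rfloor$, the excess would be at least $(n^2-k_0^2)/(2s)-n>k_0^2/2$, which is impossible. So we stop at a graph of order $n'>n/s\ge r^{Cs/2}$ with minimum degree at least $(1-1/r-1/s)n'$. It has more than $t_r(n')$ edges, and so is not $r$-partite. Theorem \ref{mindeg} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
(i) Let $G_1$ be the random graph with edge probability $p=1-1/r+n^{-1/2}$. With probability tending to $1$, it has more than $t_r(n)$ edges. For $s\le\frac12\ln n$ put $M=p^{(r-1)s}n$. Then $M=(1+o(1))\lambda_r^sn$ and $M\ge\sqrt n$. By Chernoff's inequality, a given set of $(r-1)s$ vertices has at least $2M$ common neighbors with probability at most $e^{-M/3}$. A union bound over all $s$ and all such sets finishes the proof.

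(ii) Put $D=\lceil2\ln n/\ln r\rceil$ and $s=2D$. Give each of $n$ vertices an independent uniformly random word of length $D$ over an alphabet of $rD$ letters. Join two vertices if their words differ in every position. The edges are pairwise independent, each with probability $(1-1/(rD))^D\to e^{-1/r}>1-1/r$. So, with probability tending to $1$, there are more than $t_r(n)$ edges.

If $r$ disjoint $s$-sets form a complete $r$-partite graph, then in each position they use disjoint sets of letters. There are $r^{rD}$ ways to distribute the letters among the $r$ sets. For each of them, the probability that every vertex receives a letter assigned to its set is at most $r^{-rs}$, by the AM--GM inequality. As $r^D\ge n^2$, the expected number of copies of $K_r(s,\ldots,s)$ is at most
\[
\binom ns^r\bigl(r^{rD-rs}\bigr)^D\le\frac{n^{2rD}\,r^{-rD^2}}{s!}\le\frac1{s!}\to0 .
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{stab}]
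We follow the deduction in \cite{Nik10}. Put $p=1-1/r$ and $\eta=\sqrt{2\alpha}$, and let $W$ be the set of vertices of degree at most $(p-\eta)n$.

If $|W|\ge\eta n$, delete $w=\lfloor\eta n\rfloor$ vertices of $W$. For large $n$, the number of remaining edges is at least
\[
p(n-w)^2/2+w\eta n-\eta^2n^2/4-pw^2/2>t_r(n-w).
\]
Theorem \ref{main}, applied with $\varepsilon/2$, gives (i).

Otherwise $G-W$ has more than $(1-\eta)n$ vertices and minimum degree greater than $(p-2\eta)n$. If it is $r$-partite, we have (ii). If it is not, Theorem \ref{mindeg} gives (i), provided that $\alpha_0$ is small enough and $s$ is large enough.
\end{proof}

\subsubsection*{Concluding remark}

Two quantities remain undetermined. One is the best value of $C$; for $r\ge55$, Theorem \ref{sharp}(ii) shows that it is at least $1/4$. The other is the subexponential factor in $t$: we do not know whether $(\lambda_r-\varepsilon)^sn$ can be replaced by a constant multiple of $\lambda_r^sn$ throughout the range of Theorem \ref{main}.

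\end{document}
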